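\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\aft}{aft}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\SYT}{SYT}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\begin{document}

\title[Tableaux with Given Major Index]{On the Number of Tableaux with\\Given Major Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an asymptotic formula for the number of standard Young tableaux with a
  given shape and major index, uniformly in both. The relative error is
  $O(1/m+1/\sqrt{k})$, where $m$ is the number of cells outside the longest row or
  column and $k$ is the distance from the major index to the nearer of its extreme
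  values. We show that when $m\geq5$ these numbers form a log-concave sequence, apart
  from an absolutely bounded number of terms at each end, and that no terms need be
  omitted when the shape has enough corners. This proves the conjecture of
  Billey--Konvalinka--Swanson that the sequence is almost always log-concave. We also
  prove their conjectured classification of the unimodal cases for all sufficiently
  large shapes. The main tool is a bound for the $q$-hook length formula on circles
  about the origin, which rests on the subadditivity of hook counts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Standard notation for partitions and tableaux is used freely; it may be found in
\cite[Chapter~7]{ec2}.

For $\lambda\vdash n$, let $b_{\lambda,i}$ be the number of $T\in\SYT(\lambda)$ with
$\maj T=i$. By a theorem of Lusztig and Stanley \cite[Proposition~4.11]{stanley79},
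this \textit{fake degree} is the number of copies of the Specht module $S^\lambda$ in
degree $i$ of the coinvariant algebra of $S_n$. Put
$d(\lambda)\coloneqq\sum(i-1)\lambda_i$, and write $h_u$ for the hook length of a cell
$u$. The $q$-hook length formula \cite[7.21.5]{ec2} states that
\begin{equation}
  \label{eq:F}
  F_\lambda(q)\coloneqq\frac{\prod_{j=1}^n(1-q^j)}{\prod_{u\in\lambda}(1-q^{h_u})}
  =\sum_{k=0}^D b_kq^k,
  \qquad b_k\coloneqq b_{\lambda,d(\lambda)+k},
\end{equation}
where $D\coloneqq\deg F_\lambda$. Note that $b_0=1$, $b_k=b_{D-k}$ and
$F_{\lambda'}=F_\lambda$.

Swanson \cite{swanson18} grouped the fake degrees by residue mod $n$. He determined
which of the $n$ resulting sums vanish and showed that they are nearly equal for most
shapes. The corresponding questions for the individual $b_k$ were taken up by Billey,
Konvalinka and Swanson. Following them, set
$\aft(\lambda)\coloneqq n-\max(\lambda_1,\lambda_1')$.

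\begin{theorem}[\cite{bks-normal,bks-posets}]
  \label{thm:bks}
  We have $b_k>0$ for $0\leq k\leq D$, unless $k\in\{1,D-1\}$ and $\lambda$ is a
  rectangle with at least two rows and two columns. Along a sequence of shapes, $\maj$
  is asymptotically normal if and only if $\aft(\lambda)\to\infty$.
\end{theorem}

Theorem \ref{thm:bks} gives neither the size of $b_k$ nor any comparison between
neighboring terms. Call a polynomial \textit{unimodal} or \textit{log-concave} when its
coefficient sequence is. Computer experiments led to the following conjectures.

\begin{conjecture}[{\cite[\S8]{bks-normal}}]
  \label{conj:logconcave}
  The proportion of $\lambda\vdash n$ for which $F_\lambda$ is log-concave tends to $1$
  as $n\to\infty$.
\end{conjecture}

\begin{conjecture}[{\cite[\S8]{bks-normal}}]
  \label{conj:unimodal}
  Apart from an explicit finite list of sporadic shapes, $F_\lambda$ fails to be
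  unimodal exactly when $\lambda$ or $\lambda'$ is one of the following:
  \begin{itemize}
    \item a rectangle with at least two rows and two columns;
    \item $(p,2)$, $(p,4)$ or $(p,2,1,1)$ with $p$ even;
    \item $(p,2,2)$ with $p\geq6$.
  \end{itemize}
\end{conjecture}

Our main result estimates $b_k$ throughout its range, with no restriction on how the
shape grows. All implied constants in this section are absolute.

\begin{theorem}
  \label{thm:main}
  There is a constant $C$ with the following property. Suppose
  $m\coloneqq\aft(\lambda)\geq C$ and $C\leq k\leq D/2$. Define $r\in(0,1]$ and
  $\sigma>0$ by
  \[ k=\sum_{u\in\lambda}\frac{h_ur^{h_u}}{1-r^{h_u}}-\sum_{j=1}^n\frac{jr^j}{1-r^j},
     \qquad
     \sigma^2=\sum_{u\in\lambda}\frac{h_u^2r^{h_u}}{(1-r^{h_u})^2}
       -\sum_{j=1}^n\frac{j^2r^j}{(1-r^j)^2}, \]
  taking limits at $r=1$. Then
  \begin{align}
    \label{eq:main1}
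    b_k&=\frac{F_\lambda(r)}{r^k\sigma\sqrt{2\pi}}
      \left(1+O\left(\frac1m+\frac1{\sqrt k}\right)\right),\\
    \label{eq:main2}
    1-\frac{b_{k-1}b_{k+1}}{b_k^2}&=\frac1{\sigma^2}
      \left(1+O\left(\frac1m+\frac1{\sqrt k}\right)\right).
  \end{align}
\end{theorem}

Combining \eqref{eq:main2} with a separate treatment of bounded $m$ and bounded $k$
gives the next two theorems. A \textit{corner} is a cell of hook length $1$.

\begin{theorem}
  \label{thm:logconcave}
  There are positive integers $k_0$ and $H_*$ such that $b_k^2>b_{k-1}b_{k+1}$ in each
  of the following cases:
  \begin{enumerate}[(i)]
    \item $\aft(\lambda)\geq5$ and $k_0\leq k\leq D-k_0$;
    \item $\lambda$ has at least $H_*$ corners and $0<k<D$.
  \end{enumerate}
\end{theorem}

At most $(n+1)^{2H_*}$ partitions of $n$ have fewer than $H_*$ distinct parts, so (ii)
proves Conjecture \ref{conj:logconcave} with only polynomially many exceptions. The
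number $5$ in (i) cannot be lowered, since for large $p$ the sequence attached to
$(p,2,2)$ has a strict local minimum at its center. Some end terms must also be
omitted. Indeed, for a hook with long arm and leg, the first $b_k$ are the partition
numbers, for which log-concavity last fails at $k=25$ \cite{dp15}.

\begin{theorem}
  \label{thm:unimodal}
  Conjecture \ref{conj:unimodal} holds for all $\lambda\vdash n$ once $n$ is
  sufficiently large.
\end{theorem}

We have not computed our constants. Conjecture \ref{conj:unimodal} therefore remains
open for finitely many shapes, and we do not confirm the list of sporadic exceptions.

Log-concavity is the case $s=2$ of the higher Tur\'an inequalities. All of them follow
from the same estimates, by the Hermite polynomial method of
Griffin--Ono--Rolen--Zagier \cite{gorz19}.

\begin{theorem}
  \label{thm:jensen}
  For each $s\geq2$ there is $C_s$ such that $\sum_{j=0}^s\binom sjb_{k+j}z^j$ has $s$
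  distinct real zeros whenever $\aft(\lambda)\geq C_s$ and $C_s\leq k\leq D-C_s$.
\end{theorem}

We prove Theorems \ref{thm:main}, \ref{thm:logconcave} and \ref{thm:jensen} more
generally for tuples of partitions of total size $n$. Here $F_\lambda$ is the quotient
in \eqref{eq:F}, and $\aft(\lambda)$ is $n$ minus the length of the longest row or
column of any component. The fake degree polynomials of the wreath product
$C_a\wr S_n$ are monomial multiples of the $F_\lambda(q^a)$ \cite{stembridge89}, so
these groups are covered too.

Earlier estimates for individual coefficients concern special shapes. For a hook,
$F_\lambda$ is a $q$-binomial coefficient. Tak\'acs \cite{takacs86} treated its central
coefficients, and Melczer--Panova--Pemantle \cite{mpp20} treated $k$ of order $n^2$
when the arm and leg have comparable length. Canfield--Janson--Zeilberger \cite{cjz11}
studied local limits and log-concavity near the center for $q$-multinomial
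coefficients. For $\lambda=(p,p)$ one obtains the $q$-Catalan numbers, for which Theorem
\ref{thm:logconcave}(i) was conjectured by Chen--Wang--Wang \cite{cww08}.

Exponential tilting followed by Fourier inversion is a standard method, used in
\cite{mpp20}, and analytic proofs of unimodality go back at least to Odlyzko--Richmond
\cite{or82}. The difficulty here is to bound $|F_\lambda|$ on the circle $|q|=r$
uniformly in $\lambda$ and $r$, although the numerator and denominator of \eqref{eq:F}
may cancel almost completely. That is done in Proposition \ref{prop:key}.

Section \ref{sec:background} fixes notation and collects some known facts. Section
\ref{sec:hooks} contains the combinatorial input, on the number of hooks of each
length. Proposition \ref{prop:key} is proved in Section \ref{sec:circles}, and Theorems
\ref{thm:main}, \ref{thm:logconcave} and \ref{thm:jensen} are deduced in Section
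\ref{sec:proofs}. Section \ref{sec:unimodal} proves Theorem \ref{thm:unimodal}.

\section{Background}
\label{sec:background}

The letters $c$ and $C$ denote positive absolute constants whose values may change.
Dependence on a parameter is shown by a subscript.

A \textit{shape} is a tuple of partitions. For a shape $\lambda$, the polynomial
$F_\lambda$ is a $q$-multinomial coefficient times the polynomials of the components.
Hence it is palindromic, its coefficients are non-negative, and its zeros lie on the
unit circle. Comparing orders of vanishing at a primitive $d$th root of unity shows
that a shape of size $n$ has at most $n/d$ hook lengths divisible by $d$.

Let $\lambda$ have size $n$, and put $m\coloneqq\aft(\lambda)$ and $p\coloneqq n-m$.
Every hook length is less than $2p$. Transposing and permuting components does not
change $F_\lambda$, so we assume that the first component is $(p,\mu)$ for some
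partition $\mu$. Let $\bar\lambda$ be the shape of size $m$ left after deleting the
row of length $p$, and set
\[ a_i\coloneqq p+i-\mu_i\qquad(i\geq1). \]

Trace the boundary of a partition from the end of its first row toward the end of its
first column, continuing along the axes in both directions. Record $1$ for a vertical
step and $0$ for a horizontal step. This gives the \textit{boundary word}
$(w_x)_{x\in\bZ}$. Cells correspond to pairs $x<y$ with $w_x=1$ and $w_y=0$, and the
hook length is $y-x$; see \cite[Exercise~7.59]{ec2}. For $(p,\mu)$ we index the word so
that the $1$'s are in positions $0<a_1<a_2<\cdots$. The $0$'s in positive positions are
then the $p$ hook lengths of the first row. Since $a_i\leq n$ exactly when $i\leq m$,
we obtain
\begin{equation}
  \label{eq:first_row}
  F_\lambda(q)
  =\frac{\prod_{i=1}^m(1-q^{a_i})}{\prod_{u\in\bar\lambda}(1-q^{h_u})}
  =\binom nm_qF_{\bar\lambda}(q)\prod_{i=1}^m\frac{1-q^{a_i}}{1-q^{p+i}}.
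\end{equation}

We need two further facts. First, let $I$ be a set of $\nu\geq2$ consecutive integers,
and suppose $0<\theta\leq\pi$ and $\nu\theta\geq\gamma>0$. Then for all real $\psi$,
\begin{equation}
  \label{eq:dirichlet}
  \sum_{j\in I}\bigl(1-\cos(\psi+j\theta)\bigr)\geq c_\gamma\nu.
\end{equation}
Indeed, $|\sin(\nu\theta/2)|/(\nu\sin(\theta/2))$ is at most $1/2$ if
$\nu\theta\geq2\pi$. Otherwise it is at most $\cos(\nu\theta/4)$, because then
$\nu\sin(\theta/2)\geq2\sin(\nu\theta/4)$.

Second, let $S$ be a sum of independent Bernoulli variables with variance $V$ and
integer mean $m$. Darroch \cite{darroch64} proved that $m$ is a most likely value of
$S$. By Chebyshev's inequality,
\begin{equation}
  \label{eq:darroch}
  \Pr(S=m)\geq c/\sqrt{1+V}.
\end{equation}

\section{Counting Short Hooks}
\label{sec:hooks}

Let $H_j=H_j(\lambda)$ be the number of cells of hook length $j$, and for real $x$ let
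$N_\lambda(x)\coloneqq\sum_{j\leq x}H_j$. The last part of the next lemma says that
hook lengths cannot concentrate near the multiples of a real number $2\pi/\theta\geq2$.

\begin{lemma}
  \label{lem:hooks}
  There is an absolute constant $\eta>0$ such that the following hold for every shape
  $\lambda$ of size $n$.
  \begin{enumerate}[(i)]
    \item $H_{i+j}\leq H_i+H_j$.
    \item $N_\lambda(x)\geq\min(\lfloor x\rfloor,n)$ for $x\geq0$.
    \item $N_\lambda(sx)\leq s^2N_\lambda(x)$ for positive integers $s,x$. Hence
      $N_\lambda(y)\leq9(y/x)^2N_\lambda(x)$ for real $y\geq x\geq1$.
    \item For $0<\theta\leq\pi$ and $x\geq1$, at least $cN_\lambda(x)$ cells have a
      hook length $h\leq x$ with
      \begin{equation}
        \label{eq:good}
        |\sin(h\theta/2)|\geq\eta\min(1,h\theta).
      \end{equation}
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $w_x=1$ and $w_{x+i+j}=0$, then either $(x,x+i)$ or $(x+i,x+i+j)$ is a cell,
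  according to the value of $w_{x+i}$. This gives (i). For (ii), remove
  $\min(\lfloor x\rfloor,n)$ corners in succession. The hook of each removed cell lies
  among the removed cells.

  For (iii), summing $H_x\leq H_i+H_{x-i}$ over $1\leq i\leq x$ gives
  $xH_x\leq2N_\lambda(x)$. Thus
  \[ N_\lambda(sx)\leq\sum_{a=0}^{s-1}\sum_{i=1}^x(aH_x+H_i)
     \leq\sum_{a=0}^{s-1}(2a+1)N_\lambda(x)=s^2N_\lambda(x). \]
  The real case follows on taking $s=\lceil y/\lfloor x\rfloor\rceil\leq3y/x$.

  For (iv), call a positive integer $h$ \textit{good} if it satisfies \eqref{eq:good}.
  Take $\eta\leq1/\pi$, so that every $h\leq\pi/\theta$ is good. Let $j$ be bad. Then
  $j\geq2$, $j\theta>\pi$ and $|\sin(j\theta/2)|<\eta$. The set
  $I_j\coloneqq\bZ\cap[j/4,3j/4]$ has at least $j/3$ elements and is preserved by
  $i\mapsto j-i$. The mean of $\sin^2(i\theta/2)$ over $I_j$ is at least an absolute
  positive constant. This follows from \eqref{eq:dirichlet} when $j\geq3$ and from
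  $\theta>\pi/2$ when $j=2$. So if $\eta$ is small enough, at least $cj$ elements
  $i\in I_j$ satisfy $|\sin(i\theta/2)|\geq2\eta$. For each of them, both $i$ and $j-i$
  are good. Averaging (i) over these $i$ yields
  \[ H_j\leq\frac Cj\sum_{i\in I_j\text{ good}}H_i. \]
  A given $i$ lies in $I_j$ only if $i<j\leq4i$. Summing over bad $j\leq x$ therefore
  bounds their total contribution to $N_\lambda(x)$ by a constant times that of the
  good $i\leq x$.
\end{proof}

We next compare the numerator and denominator of the first quotient in
\eqref{eq:first_row}. Assume $m\geq1$ and write
\[ N(x)\coloneqq N_{\bar\lambda}(x),\qquad
   Z(x)\coloneqq\#\{i\leq m:a_i\leq x\},\qquad E(x)\coloneqq N(x)-Z(x). \]
Then $E(x)=N_\lambda(x)-\min(\lfloor x\rfloor,n)$, so $0\leq E(x)\leq N(x)$ by Lemma
\ref{lem:hooks}(ii).

\begin{lemma}
  \label{lem:numerator}
  The following hold.
  \begin{enumerate}[(i)]
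    \item For $1\leq i\leq m$ we have $n-2m<a_i\leq n$ and $a_i\geq in/(4m)$. If also
      $i\geq m/2$, then $a_i\geq n/2-2$.
    \item $Z(x)\leq C\sqrt{N(x)}$ for $1\leq x\leq p$.
    \item If $m\geq100$, then $E(x)\geq N(x)/2$ for $100\leq x\leq n/64$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first and last bounds in (i) follow from $0\leq\mu_i\leq m/i$. For the middle one,
  use $a_i\geq n/2$ if $m\leq n/4$, and $a_i\geq i$ otherwise.

  In (ii) and (iii) we may take $x$ to be an integer. Suppose first that $x>p/2$. All
  hook lengths are then less than $4x$, so $m\leq16N(x)$ and $n\leq16N_\lambda(x)$ by
  Lemma \ref{lem:hooks}(iii). Since $Z(p)=\#\{i:\mu_i\geq i\}\leq\sqrt m$, we get (ii).
  If $x\leq n/64$, then $N_\lambda(x)\geq4x$ and $E(x)\geq\frac34N_\lambda(x)$, which
  gives (iii).

  Now suppose $x\leq p/2$. Cut the positive positions of the boundary word of $(p,\mu)$
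  into consecutive blocks of length $x$. They contain $p$ zeros in all, each in a
  position less than $2p$. Some block after the first contains at least $x/4$ zeros,
  since otherwise there would be fewer than $x+(2p/x)(x/4)\leq p$ of them. Choose the
  earliest such block. Its predecessor is either the first block, which has $Z(x)$
  ones, or has more than $3x/4\geq3Z(x)/4$ ones. Pairing these ones with the zeros of
  the chosen block gives
  \[ \tfrac3{16}\,xZ(x)\leq N_\lambda(2x)\leq4N_\lambda(x)\leq4(N(x)+x). \]
  Hence $Z(x)\leq22+22N(x)/x$. This implies (ii), because $Z(x)\leq x$ and $N(x)\geq1$.
  It implies (iii), because there $x\geq100$ and $N(x)\geq100$.
\end{proof}

\section{Bounding the Hook Formula on Circles}
\label{sec:circles}

For $t\geq0$, let $X$ be a random variable with
$\Pr(X=j)=b_je^{-tj}/F_\lambda(e^{-t})$. Put
\[ K(\zeta)\coloneqq\ln F_\lambda(e^{-\zeta}),\qquad
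   U_t(\theta)\coloneqq\ln\frac{F_\lambda(e^{-t})}{|F_\lambda(e^{-t+\ii\theta})|}
   \in[0,\infty]. \]
Then $X$ has mean $-K'(t)$ and variance $\sigma^2=K''(t)$, and its characteristic
function has modulus $e^{-U_t(\theta)}$. If $D>0$, the mean decreases strictly from
$D/2$ to $0$ as $t$ increases. Thus $r=e^{-t}$ in Theorem \ref{thm:main} is
well-defined, and the two meanings of $\sigma$ agree.

The next proposition says that $X$ behaves like a sum of $M$ independent variables,
each spread over an interval of length about $L$.

\begin{proposition}
  \label{prop:key}
  Suppose $m\geq C$ and $k\coloneqq-K'(t)\geq C$. Then there are real numbers $L\geq1$
  and $M\geq c\min(m,\sqrt k)$ such that:
  \begin{enumerate}[(i)]
    \item $|K^{(s)}(t+\ii\theta)|\leq CL^sM$ for $1\leq s\leq4$ and $|\theta|\leq1/L$;
    \item $\sigma^2\geq cL^2M$;
    \item $U_t(\theta)\geq c\sigma^2\theta^2$ for $|\theta|\leq1/L$;
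    \item $U_t(\theta)\geq c\sqrt M\ln(2+L|\theta|)$ for $1/L\leq|\theta|\leq\pi$.
  \end{enumerate}
\end{proposition}

The main case is that of small $t$. For now assume $m\geq1$ and $t\leq1$, and define
\begin{equation}
  \label{eq:params}
  L\coloneqq\min(n,1/t),\quad M\coloneqq N(L),\quad Y\coloneqq\frac{mL}n,\quad
  \ell\coloneqq\min\Bigl(L,\max_{u\in\bar\lambda}h_u\Bigr).
\end{equation}
We have $N(\ell)=M$, and Lemma \ref{lem:hooks}(ii) gives
\begin{equation}
  \label{eq:YM}
  M\geq\min(m,\lfloor L\rfloor),\qquad Y\leq\min(m,L)\leq2M.
\end{equation}

\begin{lemma}
  \label{lem:derivatives}
  With the choices \eqref{eq:params}, the bound in Proposition \ref{prop:key}(i) holds.
  If $m\geq100$ and $L\geq12800$, so does the bound in (ii).
\end{lemma}
\begin{proof}
  Let $\beta(z)\coloneqq z/(e^z-1)$. The derivative of $\ln(1-e^{-x\zeta})$ with respect
  to $x$ is $\beta(x\zeta)/x$, so \eqref{eq:first_row} gives
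  \[ K(\zeta)=\int_1^nE(x)\beta(x\zeta)\,\frac{dx}x. \]
  On the region $\Re z\geq0$, $|\Im z|\leq\max(1,\Re z)$, the function $\beta$ is
  analytic and $|\beta^{(s)}(z)|\leq Ce^{-\Re z/2}$ for $s\leq4$. This region contains
  $x(t+\ii\theta)$ when $1\leq x\leq n$ and $|\theta|\leq1/L$. For such $x$ we also have
  $xt\geq x/L-1$. By Lemma \ref{lem:hooks}(iii),
  \[ |K^{(s)}(t+\ii\theta)|
     \leq CM\int_0^\infty(1+x/L)^2x^{s-1}e^{-x/(2L)}\,dx\leq CL^sM. \]

  For real $z$ we have $\beta''(z)=\frac{(z/2)\coth(z/2)-1}{2\sinh^2(z/2)}>0$. Since
  $E\geq0$, Lemmas \ref{lem:numerator}(iii) and \ref{lem:hooks}(iii) give
  \[ \sigma^2\geq\int_{L/128}^{L/64}E(x)\,x\,\beta''(xt)\,dx
     \geq cL^2N(L/128)\geq cL^2M.\qedhere \]
\end{proof}

Away from $\theta=0$ we use three estimates, each suited to a different kind of shape.

\begin{lemma}
  \label{lem:three}
  Suppose $L\geq12$, $0<\gamma,\delta\leq1$ and $\gamma/L\leq\theta\leq\pi$. There are
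  absolute constants $c_1,C_1>0$ such that
  \begin{align}
    \label{eq:I}
    U_t(\theta)&\geq c_1M\ln\bigl(1+\eta^2\min(L/\ell,L\theta)^2\bigr)-C_1Y,\\
    \label{eq:II}
    U_t(\theta)&\geq c_\gamma\min(p,m,L)-C\delta^2M-C_{\gamma,\delta}\sqrt M\ln(2M).
  \end{align}
  If $\ell<L$ and $\ell\theta\leq1$, then also
  \begin{equation}
    \label{eq:III}
    U_t(\theta)\geq(c_\gamma-\ell^2\theta^2)\,m.
  \end{equation}
\end{lemma}
\begin{proof}
  We first move away from the unit circle. Set $\tau\coloneqq\max(t,\delta/n)$, so that
  $\delta/L\leq\tau\leq1/L$. We claim that
  \begin{equation}
    \label{eq:shift}
    U_t(\theta)\geq U_\tau(\theta)-C\delta^2Y.
  \end{equation}
  We may assume $t<\tau=\delta/n$, in which case $Y=m$. If the zeros of $F_\lambda$ are
  $e^{\ii\alpha_1},\ldots,e^{\ii\alpha_D}$, then
  \[ G(t,\theta)\coloneqq e^{tD/2}|F_\lambda(e^{-t+\ii\theta})|
     =\prod_{j=1}^D\bigl(2\cosh t-2\cos(\theta-\alpha_j)\bigr)^{1/2} \]
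  increases with $t\geq0$. Hence
  $U_t(\theta)\geq U_\tau(\theta)-\ln(G(\tau,0)/G(0,0))$. The function $\ln G(\cdot,0)$
  has derivative zero at the origin. By Lemma \ref{lem:derivatives}, its second
  derivative is at most $Cn^2m$ on $[0,1/n]$. This proves \eqref{eq:shift}.

  Now put $\rho\coloneqq e^{-\tau}$, $q\coloneqq\rho e^{\ii\theta}$ and
  \begin{equation}
    \label{eq:phi}
    \phi_j\coloneqq\ln\frac{|1-q^j|}{1-\rho^j}
      =\frac12\ln\left(1+\frac{\sin^2(j\theta/2)}{\sinh^2(j\tau/2)}\right).
  \end{equation}
  Then $0\leq\phi_j\leq\ln\coth(j\tau/2)$. The function $\ln\coth$ is decreasing and
  integrable on $(0,\infty)$, so $\sum_{i\geq1}\ln\coth(i/x)\leq Cx$ for all $x>0$. By
  Lemma \ref{lem:numerator}(i),
  \begin{equation}
    \label{eq:phi_a}
    \phi_{a_i}\leq\ln\coth\frac{\delta i}{8Y}.
  \end{equation}

  \textit{Proof of \eqref{eq:I}.} Take $\delta=1$, so $\tau=1/L$. By
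  \eqref{eq:first_row},
  $U_\tau(\theta)=\sum_{u\in\bar\lambda}\phi_{h_u}-\sum_{i\leq m}\phi_{a_i}$. The second
  sum is at most $CY$ by \eqref{eq:phi_a}. By Lemma \ref{lem:hooks}(iv), at least $cM$
  cells of $\bar\lambda$ have a hook length $h\leq\ell$ satisfying \eqref{eq:good}. For
  these we have $\sinh(h\tau/2)\leq h/L$, and hence
  \[ \frac{|\sin(h\theta/2)|}{\sinh(h\tau/2)}\geq\eta\min(L/\ell,L\theta). \]
  Together with \eqref{eq:shift}, this gives \eqref{eq:I}.

  \textit{Proof of \eqref{eq:II}.} We use the second expression in
  \eqref{eq:first_row}. There $|F_{\bar\lambda}(q)|\leq F_{\bar\lambda}(\rho)$, and the
  numerator factors with $a_i>p$ cancel. Thus
  \begin{equation}
    \label{eq:binomial_split}
    U_\tau(\theta)\geq\ln\frac{\binom nm_\rho}{\bigl|\binom nm_q\bigr|}
      -\sum_{i:\,a_i\leq p}\phi_{a_i}.
  \end{equation}
  If $a_i\leq p$, then $i=Z(a_i)\leq C\sqrt M\max(1,a_i/L)$ by Lemmas
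  \ref{lem:numerator}(ii) and \ref{lem:hooks}(iii). So either $i\leq C\sqrt M$, or
  $a_i\tau\geq c\delta i/\sqrt M$. Each term of the first kind is at most
  $\ln(1+16M/\delta)$, by \eqref{eq:phi_a} and \eqref{eq:YM}. The terms of the second
  kind total at most $C\sqrt M/\delta$. The sum in \eqref{eq:binomial_split} is
  therefore at most $C_\delta\sqrt M\ln(2M)$.

  For the binomial coefficient, choose $y>0$ so that the numbers
  $\pi_j\coloneqq y\rho^j/(1+y\rho^j)$, $0\leq j<n$, have sum $m$. Let
  $v_j\coloneqq\pi_j(1-\pi_j)$ and $V\coloneqq\sum v_j$. The coefficient of $z^m$ in
  $\prod_{j=0}^{n-1}(1+zq^j)$ is $q^{\binom m2}\binom nm_q$. Cauchy's estimate on
  $|z|=y$ bounds this coefficient above, and \eqref{eq:darroch} bounds the corresponding
  coefficient for $\rho$ below. Since
  $|1-\pi_j+\pi_je^{\ii\psi}|\leq\exp(-v_j(1-\cos\psi))$, we obtain
  \[ \frac{\bigl|\binom nm_q\bigr|}{\binom nm_\rho}
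     \leq C\sqrt{1+V}\,\max_\psi\,
     \exp\Bigl(-\sum_{j=0}^{n-1}v_j\bigl(1-\cos(\psi+j\theta)\bigr)\Bigr). \]
  Cut $\{0,\ldots,n-1\}$ into intervals with between $L/2$ and $2L$ elements. As
  $|\ln(v_{j+1}/v_j)|\leq\tau\leq1/L$, the $v_j$ vary by a factor of at most $e^2$ on
  each interval. By \eqref{eq:dirichlet}, the sum in the exponent is at least
  $c_\gamma V$.

  It remains to bound $V$. If every $\pi_j\leq1/2$, then $V\geq m/2$. If every
  $\pi_j\geq1/2$, then $V\geq p/2$. Otherwise some $y\rho^j$ lies in $[1/e,e]$, and the
  interval containing that $j$ gives $V\geq cL$. The logarithm in
  \eqref{eq:binomial_split} is thus at least $c_\gamma\min(p,m,L)-C_\gamma$. Now
  \eqref{eq:shift} and \eqref{eq:YM} give \eqref{eq:II}.

  \textit{Proof of \eqref{eq:III}.} Here we work at $t$ itself. Consider the
  probability density proportional to $e^{-tx}$ on $[0,j]$, and let $\chi_j\leq1$ be the
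  modulus of its characteristic function at $\theta$. The first quotient in
  \eqref{eq:first_row} has $m$ factors above and $m$ below, so
  \[ e^{-U_t(\theta)}=\prod_{i=1}^m\chi_{a_i}\Big/\prod_{u\in\bar\lambda}\chi_{h_u}. \]
  Since $\ell<L$, every $h_u$ here is at most $\ell$, and
  $\chi_{h_u}\geq\cos(\ell\theta/2)\geq e^{-\ell^2\theta^2}$. By Lemma
  \ref{lem:numerator}(i), at least $m/2$ of the $a_i$ are at least $n/2-2\geq L/3$. For
  these, the density is at least $e^{-1/3}/L$ on $[0,L/3]$, because
  $\int_0^{a_i}e^{-tx}dx\leq L$. Therefore
  \[ \chi_{a_i}\leq1-\frac{e^{-1/3}}3
     \left(1-\frac{|\sin(L\theta/6)|}{L\theta/6}\right)\leq1-c_\gamma, \]
  and \eqref{eq:III} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
  Since $U_t$ is even, we take $\theta\geq0$. Whenever (i) and (ii) hold, Taylor's
  theorem gives an absolute $\gamma\in(0,1]$ with
  $U_t(\theta)\geq\sigma^2\theta^2/4$ for $\theta\leq\gamma/L$. Then (iii) follows from
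  \begin{equation}
    \label{eq:goal}
    U_t(\theta)\geq cM\qquad(\gamma/L\leq\theta\leq\pi).
  \end{equation}

  Let $m_0\geq12800$ be a large integer, to be fixed below. Assume first that
  $m\geq m_0$ and $t\leq1/m_0$, and use \eqref{eq:params}. Then $L,M\geq m_0$. Lemma
  \ref{lem:derivatives} gives (i) and (ii), and hence $\gamma$, independently of $m_0$.
  By \eqref{eq:YM}, either $M=m$ or $M\geq L/2$. In the second case
  $k\leq CLM\leq CM^2$. So $M\geq c\min(m,\sqrt k)$.

  To prove \eqref{eq:goal}, choose $A\geq1$ and then $\epsilon,\epsilon'>0$ with
  \begin{gather*}
    c_1\ln(1+\eta^2A^2)\geq2C_1+1,\qquad(2\epsilon A)^2\leq\min(1,c_\gamma/2),\\
    2C_1\epsilon'\leq c_1\ln(1+\eta^2\gamma^2),
  \end{gather*}
  where $c_\gamma$ is the constant in \eqref{eq:III}. There are three cases.
  \begin{itemize}
    \item Suppose $p<\epsilon L$. Then all hook lengths are less than
      $2\epsilon L\leq L/A$, so $M=m$ and $\ell<2\epsilon L$. If $L\theta\geq A$, then
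      \eqref{eq:I} and \eqref{eq:YM} give $U_t(\theta)\geq M$. Otherwise
      $\ell\theta\leq2\epsilon A$, and \eqref{eq:III} gives
      $U_t(\theta)\geq c_\gamma M/2$.
    \item Suppose $Y\leq\epsilon'M$. Then \eqref{eq:I} gives
      $U_t(\theta)\geq C_1\epsilon'M$.
    \item In the remaining case, $\min(p,m,L)\geq\epsilon Y\geq\epsilon\epsilon'M$. Fix
      $\delta$ small and then $m_0$ large. The first term of \eqref{eq:II} then
      dominates the other two.
  \end{itemize}

  This proves \eqref{eq:goal}, which implies (iv) if $L\leq M^2$ or if $L\theta$ is
  bounded by an absolute constant. If $L>M^2$, then $M=m$ by \eqref{eq:YM}, so
  $\ell\leq m<\sqrt L$. For $1/L\leq\theta\leq\pi$, \eqref{eq:I} now gives
  \[ U_t(\theta)\geq c_1M\ln(1+\eta^2L\theta/\pi)-2C_1M, \]
  which yields (iv) for large $L\theta$.

  It remains to treat $t>1/m_0$, where $m_0$ is now a fixed absolute constant. Let
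  $H\coloneqq H_1(\lambda)$ be the number of corners. By Lemma \ref{lem:hooks}(i),
  \begin{equation}
    \label{eq:euler}
    F_\lambda(q)=\prod_{j=1}^n(1-q^j)^{-e_j},\qquad
    e_j\coloneqq H_j(\lambda)-1\in[-1,jH].
  \end{equation}
  In place of \eqref{eq:params}, take $L\coloneqq1$ and $M\coloneqq He^{-t}$.
  Differentiating the logarithm of \eqref{eq:euler} term by term gives (i). In
  particular $k\leq CM$, so $M$ is large. In the resulting expressions for $\sigma^2$
  and $U_t(\theta)$, each $e_j$ has a non-negative coefficient, and these coefficients
  have bounded sum. Keeping only the contribution of $H_1$, and using \eqref{eq:phi}
  with $\tau=t$, we find
  \[ \sigma^2\geq M-C,\qquad U_t(\theta)\geq H\phi_1-C\geq cM\theta^2-C. \]
  These give (ii) and \eqref{eq:goal}, and hence (iii) and (iv).
\end{proof}

\section{Proof of the Main Results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
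  Choose $t$ so that $X$ has mean $k$, and take $L,M$ from Proposition \ref{prop:key}.
  Let $g_j\coloneqq\Pr(X=j)$ and let $\varphi$ be the characteristic function of $X-k$,
  so that
  \begin{equation}
    \label{eq:inversion}
    g_{k+j}=\frac1{2\pi\sigma}\int_{-\pi\sigma}^{\pi\sigma}
      \varphi(\xi/\sigma)e^{-\ii j\xi/\sigma}\,d\xi.
  \end{equation}
  By parts (i) and (ii) of the proposition, $\sigma/L$ lies between two constant
  multiples of $\sqrt M$. The same parts and Taylor's theorem give, for
  $|\xi|\leq M^{1/6}$,
  \begin{equation}
    \label{eq:edgeworth}
    \varphi(\xi/\sigma)=e^{-\xi^2/2}
      \left(1+\ii\alpha\xi^3+O\left(\frac{\xi^4+\xi^6}M\right)\right),
  \end{equation}
  where $\alpha=O(M^{-1/2})$ is real and independent of $\xi$. By (iii) and (iv), for
  fixed $s\geq0$ and $M\geq C_s$,
  \begin{multline}
    \label{eq:tail}
    \int_{M^{1/6}\leq|\xi|\leq\pi\sigma}|\xi|^s|\varphi(\xi/\sigma)|\,d\xi\\
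    \leq2\int_{M^{1/6}}^\infty\xi^se^{-c\xi^2}d\xi
      +C_sM^{(s+1)/2}\int_1^\infty\frac{x^s\,dx}{(2+x)^{c\sqrt M}}\leq\frac{C_s}M.
  \end{multline}
  Insert these estimates into \eqref{eq:inversion}. The term $\ii\alpha\xi^3$ integrates
  to zero against even functions, and $\sigma^{-2}=O(1/M)$. Hence
  \[ g_k=\frac{1+O(1/M)}{\sigma\sqrt{2\pi}},\qquad
     2g_k-g_{k-1}-g_{k+1}=\frac{1+O(1/M)}{\sigma^3\sqrt{2\pi}}, \]
  and $g_{k+1}-g_{k-1}=O(\sigma^{-2}M^{-1/2})$. Since $M\geq c\min(m,\sqrt k)$, the
  first formula is \eqref{eq:main1}. The identity
  \[ \frac{b_{k-1}b_{k+1}}{b_k^2}=\frac{g_{k-1}g_{k+1}}{g_k^2}
     =\left(\frac{g_{k+1}+g_{k-1}}{2g_k}\right)^2
      -\left(\frac{g_{k+1}-g_{k-1}}{2g_k}\right)^2 \]
  then gives \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jensen}]
  Replacing $k$ by $D-k-s$ reverses the polynomial, so we may assume $k\leq D/2$. After
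  rescaling $z$, it suffices to consider $J(z)\coloneqq\sum_j\binom sjg_{k+j}z^j$. By
  \eqref{eq:inversion},
  \[ \sigma^{s+1}J\left(\frac y\sigma-1\right)
     =\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\varphi(\xi/\sigma)
      \left(\sigma(1-e^{-\ii\xi/\sigma})+ye^{-\ii\xi/\sigma}\right)^sd\xi. \]
  By \eqref{eq:edgeworth} and \eqref{eq:tail}, as $M\to\infty$ this real polynomial in
  $y$ converges coefficientwise, uniformly in $\lambda$ and $k$, to
  $\frac1{2\pi}\int e^{-\xi^2/2}(y+\ii\xi)^sd\xi$. The limit is a non-zero multiple of
  the Hermite polynomial of degree $s$, whose zeros are real and simple.
\end{proof}

For bounded $m$ the limit law is not Gaussian. Its place is taken by the density
\[ B(x)\coloneqq\frac1{(m-1)!}\sum_{i=0}^m(-1)^i\binom mi(x-i)_+^{m-1} \]
of a sum of $m$ independent uniform variables on $[0,1]$, where
$x_+\coloneqq\max(x,0)$.

\begin{lemma}
  \label{lem:spline}
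  If $m\geq5$ and $0<x\leq m/2$, then $B'(x)^2-B(x)B''(x)\geq c_mx^{2m-4}$.
\end{lemma}
\begin{proof}
  For $x\leq1$ this follows from $B(x)=x^{m-1}/(m-1)!$. By continuity it remains to show
  that the left side is positive for $1<x\leq m/2$. Write $B(x)=\int_{x-1}^xf$, where
  $f$ is the density for $m-1$ summands. Convolution preserves log-concavity, so
  $\psi\coloneqq f'/f$ is weakly decreasing on $(0,m-1)$. It is constant on no interval,
  since $f$ is a polynomial of degree exactly $m-2$ between consecutive integers. Now
  $B'(x)/B(x)$ is the mean of $\psi$ on $[x-1,x]$ with weight $f$. Hence
  $\psi(x)<B'(x)/B(x)<\psi(x-1)$, and
  \[ B''(x)=\psi(x)f(x)-\psi(x-1)f(x-1)
     <\frac{B'(x)}{B(x)}\bigl(f(x)-f(x-1)\bigr)=\frac{B'(x)^2}{B(x)}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
  By symmetry we may assume $k\leq D/2$. For large $m$, (i) follows from
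  \eqref{eq:main2}. It remains to treat each fixed $m\geq5$, so implied constants may
  now depend on $m$.

  Let $P(k)$ be the coefficient of $q^k$ in $\prod_{u\in\bar\lambda}(1-q^{h_u})^{-1}$,
  with $P(k)=0$ for $k<0$, and let $\Pi\coloneqq\prod_{u\in\bar\lambda}h_u$. This
  product has a pole of order $m$ at $1$. Its other poles are roots of unity and have
  order at most $\lfloor m/2\rfloor\leq m-3$. So for $k\geq0$, $P(k)$ is a polynomial
  with leading term $k^{m-1}/(\Pi\,(m-1)!)$, plus $O((1+k)^{m-4})$. Writing $\nabla$ for
  the backward difference, we get
  \[ \nabla^jP(k)=\frac{k_+^{m-1-j}}{\Pi\,(m-1-j)!}+O\bigl((1+k_+)^{m-2-j}\bigr)
     \qquad(k\in\bZ,\ j=0,1,2). \]
  By \eqref{eq:first_row}, $b_k=\sum_I(-1)^{|I|}P(k-\sum_{i\in I}a_i)$, summed over
  $I\subseteq\{1,\ldots,m\}$. Also $a_i=n+O(1)$. Thus for $k\geq1$ and $j=0,1,2$, both
  $\nabla^jb_k$ and $\nabla^jb_{k+1}$ equal
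  \[ \Pi^{-1}n^{m-1-j}B^{(j)}(k/n)+O(k^{m-2-j}), \]
  and the main term is $O(k^{m-1-j})$. Since $D\leq mn$, Lemma \ref{lem:spline} applies
  at $x=k/n$. It gives
  \[ b_k^2-b_{k-1}b_{k+1}=(\nabla b_k)(\nabla b_{k+1})-b_k\nabla^2b_{k+1}
     \geq c_mk^{2m-4}-C_mk^{2m-5}. \]
  This is positive for large $k$, which proves (i).

  For (ii), let $H$ be the number of corners. Since $m\geq H-1$, part (i) leaves only
  $k<k_0$. By \eqref{eq:euler}, $b_k$ is $e_1^k/k!$ plus a fixed polynomial of total
  degree less than $k$ in $e_1,\ldots,e_k$. Here $e_1=H-1$ and $|e_j|\leq jH$, so for
  large $H$,
  \begin{equation}
    \label{eq:many_corners}
    b_k=\frac{H^k}{k!}\bigl(1+O(1/H)\bigr)\qquad(0\leq k\leq k_0).
  \end{equation}
  Hence $b_k^2/(b_{k-1}b_{k+1})=(k+1)/k+O(1/H)>1$ for $0<k<k_0$.
\end{proof}

\section{Unimodality}
\label{sec:unimodal}

In this section $\lambda$ is a single partition and $n$ is large. Put
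$\delta_k\coloneqq b_k-b_{k-1}$, the coefficient of $q^k$ in $(1-q)F_\lambda(q)$. Then
$F_\lambda$ is unimodal if and only if $\delta_k\geq0$ for all $k\leq D/2$.

\begin{proof}[Proof of Theorem \ref{thm:unimodal}]
  A rectangle with at least two rows and two columns has $b_0=b_D=1$ and $b_1=0$, so it
  is not unimodal. For a hook, $F_\lambda$ is a $q$-binomial coefficient, which is
  unimodal by Sylvester's theorem \cite{sylvester}. We exclude both from now on, so
  $\lambda$ has $H\geq2$ corners.

  \textit{The case $m\geq5$.} By Theorem \ref{thm:logconcave}(i), the ratios
  $b_{k-1}/b_k$ increase strictly for $k_0\leq k\leq D-k_0$. The ratios at $k$ and
  $D+1-k$ are reciprocal, so $\delta_k>0$ for $k_0<k\leq D/2$. If $H$ exceeds a suitable
  absolute constant, \eqref{eq:many_corners} gives $\delta_k>0$ for $k\leq k_0$ as well.
  Otherwise, since $\lambda_1=p\geq\sqrt n$, some difference $\lambda_i-\lambda_{i+1}$
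  is at least $k_0$. Then $e_j\geq0$ for $j\leq k_0$ in \eqref{eq:euler}, and
  $e_1\geq1$. Hence $\delta_k\geq0$ for $k\leq k_0$.

  There remain seven families $\lambda=(p,\mu)$ with $m=|\mu|\leq4$ and $p$ large. Now
  let $P(k)$ be the coefficient of $q^k$ in $(1-q)\prod_{u\in\mu}(1-q^{h_u})^{-1}$. The
  data are as follows.
  \begin{center}
    \begin{tabular}{l|l|l|l}
      $\mu$ & $a_1,\ldots,a_m$ & hook lengths of $\mu$ & $D$\\
      \hline
      $(2)$ & $p-1,\ p+2$ & $1,2$ & $2p-2$\\
      $(3)$ & $p-2,\ p+2,\ p+3$ & $1,2,3$ & $3p-3$\\
      $(2,1)$ & $p-1,\ p+1,\ p+3$ & $1,1,3$ & $3p-2$\\
      $(4)$ & $p-3,\ p+2,\ p+3,\ p+4$ & $1,2,3,4$ & $4p-4$\\
      $(2,2)$ & $p-1,\ p,\ p+3,\ p+4$ & $1,2,2,3$ & $4p-2$\\
      $(3,1)$ & $p-2,\ p+1,\ p+3,\ p+4$ & $1,1,2,4$ & $4p-2$\\
      $(2,1,1)$ & $p-1,\ p+1,\ p+2,\ p+4$ & $1,1,2,4$ & $4p-2$
    \end{tabular}
  \end{center}
  For $k\leq D/2$, \eqref{eq:first_row} gives $\delta_k=P(k)-\sum_iP(k-a_i)$, except
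  that $1$ must be added when $k=a_1+a_2$. That happens only for $\mu=(2,2)$ and
  $\mu=(3,1)$ at $k=2p-1$. In all cases $\delta_k\geq0$ for $k<a_1$.

  \textit{The case $m=2$.} Here $P(k)$ is $1$ for even $k\geq0$ and $0$ for odd $k$. The
  only value left is $\delta_{p-1}=P(p-1)-1$, which is negative exactly when $p$ is
  even.

  \textit{The case $m=3$.} We have $\delta_{a_1}=P(a_1)-1\geq0$, so let
  $a_1<k\leq D/2$. The $a_i$ are distinct mod $3$. For $\mu=(2,1)$ we have
  $P(j)=\lfloor j/3\rfloor+1$ for $j\geq-3$, and so
  $\delta_k=\lfloor k/3\rfloor+p-k\geq0$. For $\mu=(3)$ and $j\geq-4$ we have
  \[ 6P(j)=j+\tfrac52+\tfrac32(-1)^j+\omega_j, \]
  where $\omega_j=2,-2,0$ for $j\equiv0,1,2\pmod3$. Thus
  \[ 6\delta_k=D-2k+1+\tfrac32\bigl((-1)^k-(-1)^{k-p}\bigr)+\omega_k\geq-4, \]
  and the integer $\delta_k$ is non-negative.

  \textit{The case $m=4$.} After one hook length $1$ is discarded, two even hook lengths
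  and one odd hook length $h$ remain. Let $\Sigma$ be their sum and $\Pi$ their product.
  With $x\coloneqq k+\Sigma/2$, partial fractions give
  \[ 2\Pi\,P(k)=x^2+(-1)^khx+O(1)\qquad(k\geq-7). \]
  The $a_i$ have mean $a\coloneqq p+3/2$, and exactly two of them are even. Set
  $y\coloneqq2a-x=D/2-k+1/2$. For $p-3\leq k\leq D/2$ we have $1/2\leq y\leq a+1$ and
  \begin{equation}
    \label{eq:aft4}
    2\Pi\,\delta_k=4ay-3y^2+(-1)^kh(2a-y)+O(1).
  \end{equation}
  Since $4ay-3y^2$ is concave, the right side is positive for large $p$ unless $k$ is
  odd and $2y\leq h$. This leaves one value of $k$ in each family.

  For $\mu=(2,2)$ it is $k=2p-1$. There \eqref{eq:aft4} equals $-4a+O(1)<0$.

  For $\mu=(3,1)$ and $\mu=(2,1,1)$ it is again $k=2p-1$. Here
  $P(j)=Q(\lfloor j/2\rfloor+2)$, where $Q(v)\coloneqq\lfloor v^2/4\rfloor$ satisfies
  $Q(v)+Q(v-1)=\binom v2$. If $p=2s$, then $P(k)=s^2+s$, and in both families
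  \[ \sum_iP(k-a_i)=Q(s+2)+Q(s+1)+Q(s)+Q(s-1)=s^2+s+1. \]
  If $p=2s+1$, then $P(k)=(s+1)^2$, and the sums for $(3,1)$ and $(2,1,1)$ are
  respectively
  \[ Q(s+3)+Q(s+1)+2Q(s)=(s+1)^2+1,\quad Q(s+2)+2Q(s+1)+Q(s)=(s+1)^2. \]
  Recalling the extra $1$ for $(3,1)$, we find that $\delta_k=-1$ for $(2,1,1)$ with $p$
  even, and that $\delta_k=0$ in the other three cases.

  For $\mu=(4)$ it is $k=2p-3$. Here $P(2j)=R(j+3)$ and $P(2j+1)=R(j+2)$, where
  $12R(v)=v^2+\epsilon_v$ and $\epsilon_v=0,-1,-4,3,-4,-1$ for
  $v\equiv0,\ldots,5\pmod6$. Any three consecutive $\epsilon_v$ have sum $-5$ or $-2$.
  If $p=2s$, then
  \[ \delta_k=R(2s)-R(s+3)-R(s)-R(s-1)-R(s-2)\leq\frac{-14+4+5}{12}<0. \]
  If $p=2s+1$, then
  \[ \delta_k=R(2s+1)-R(s+2)-R(s+1)-R(s)-R(s-1)\geq\frac{-5-1-3+2}{12}>-1, \]
  so $\delta_k\geq0$. The non-unimodal families are therefore those of Conjecture
  \ref{conj:unimodal}.
\end{proof}

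The proof separates two causes of non-unimodality. Large rectangles fail at the ends of
the sequence. The other four families fail at its center, where the root of unity $-1$
contributes as much to $\delta_k$ as $1$ does. Our estimates are too crude to locate the
last failure of log-concavity at the ends.

\begin{question}
  What are the least values of $k_0$ and $H_*$ for which Theorem \ref{thm:logconcave}
  holds for all sufficiently large partitions?
\end{question}

\end{document}
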